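# The Leech lattice is the worst case for minimum spanning trees and matchings in dimension 24

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case growth constants of three Euclidean optimization problems in dimension 24. The longest minimum spanning tree on $n$ points of the unit cube has length $(2+o(1))n^{23/24}$. The same holds for the Held–Karp bound and for twice the minimum perfect matching. The Leech lattice is asymptotically extremal in each case. We deduce this from a strengthening of the sphere packing theorem: the Leech packing maximizes the mean radius among packings of $\mathbb R^{24}$ by balls of arbitrary radii.

## 1. Introduction

How long can an optimal network on $n$ points of $[0,1]^d$ be? For tours, the question goes back to Fejes Tóth [FT1] and Few [Fe]. Supowit, Reingold and Plaisted [SRP] studied it for matchings. Steele and Snyder [SS] proved that the longest optimal tour and the longest minimum spanning tree (MST) are asymptotic to constant multiples of $n^{1-1/d}$. Their argument does not identify the constants; see [St] for a survey. We know of no dimension $d\ge3$ in which one of them has been determined.

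A dense sphere packing gives a lower bound, since all its edges are long. Packing estimates also limit the number of edges longer than a given threshold, which gives upper bounds, see e.g. [Mo]. The two bounds differ even when the densest packing is known. Following Viazovska [V], Cohn, Kumar, Miller, Radchenko and Viazovska [CKMRV] proved that the Leech lattice is optimal in dimension 24, but this only places the MST constant between $2$ and $48/23$. The difficulty is that an optimal network may have edges of many different lengths.

This leads to packings of unequal balls. In the plane, Fejes Tóth [FT2] showed that the hexagonal packing maximizes the mean radius. In higher dimensions, de Laat, de Oliveira Filho and Vallentin [LOV] extended the linear programming bound of Cohn and Elkies [CE] to several radii by means of matrix-valued functions. We construct a sharp function of this kind for a continuum of radii.

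### Main results

The Leech lattice has covolume $1$ and packs balls of radius $1$, so our first result is sharp.

**Theorem 1.1.** *Consider a packing of balls in $\mathbb R^{24}$ that is invariant under a lattice of covolume $|L|$, with $n$ balls per period, of radii $r_1,\dots,r_n$. Then*
$$\sum_{i=1}^n r_i\le n^{23/24}|L|^{1/24}.$$

For a finite set $P$, let $\mathrm{MST}(P)$ and $\mathrm M(P)$ be the lengths of a minimum spanning tree and of a minimum perfect matching. Let $\mathrm{HK}(P)$ be the Held–Karp bound, the value of the subtour relaxation of the travelling salesperson problem.

**Theorem 1.2.** *Let $F$ be $\mathrm{MST}$, $\mathrm{HK}$ or $2\mathrm M$, with $n$ even in the last case. Then*
$$\max_{P\subseteq[0,1]^{24},\ |P|=n}F(P)=2n^{23/24}+O\big(n^{529/576}\big).$$

The proof of Theorem 1.1 uses numerical bounds for explicit functions of one variable. They were obtained from series expansions and quadrature, without machine interval arithmetic. We give the formulas and values needed to reproduce them.

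### Further questions

For tours we settle only the linear relaxation, and it remains to decide whether the tour constant is also $2$. The reduction in Section 2.1 holds in every dimension, but the kernel of Section 3 is specific to dimension 24. We do not address uniqueness of the extremal configurations.

### Structure of the paper

Section 2 converts the dual solutions of the three problems into packings of balls and collects the analytic tools. Sections 3 and 4 prove Theorems 1.1 and 1.2. Appendix A contains the estimates on modular forms.

## 2. Notation and preliminary results

### 2.1. Moat packings

A *moat packing* [JP] on $P$ assigns widths $y_S\ge0$ to the nonempty proper subsets of $P$, so that the widths of the sets separating any two points $x,x'$ sum to at most $|x-x'|$. Let $\mu(P)$ be the maximum total width. By the standard uncrossing argument, it is attained on a laminar family. We have
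$$\mathrm{HK}(P)=2\mu(P),\qquad \mathrm M(P)\le\mu(P),\qquad \mathrm{MST}(P)\le2\mu(P).\tag{2.1}$$

The first relation is linear programming duality, because the degree constraints are redundant for metric costs [GB]. The second holds because $\mathrm M(P)$ is the maximum total width when only odd sets are allowed [EJ].

For the third, let $C(z)$ count the components of the graph of edges of length at most $z$. Kruskal's algorithm gives $\mathrm{MST}(P)=\int_0^\infty(C(z)-1)\,dz$, see [AB] or [CT, §2.1]. Take $2y_S$ to be the length of the interval of values $z$ for which $S$ is a component.

Below, a finite packing consists of closed balls with positive radii and disjoint interiors.

**Lemma 2.1.** *Given a nonempty finite packing and $y>0$, there is a packing with no more balls that lies in the closed $y$-neighbourhood of the first and whose total radius is larger by at least $y$.*

*Proof.* By compactness, there is a largest $t\in[0,y]$ for which the statement holds with $t$ in place of $y$. Suppose $t<y$. In the corresponding packing, take a connected component of the contact graph, and let $\sigma$ be its total radius.

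Two intersecting balls lie in a ball whose radius is the sum of theirs. By induction, the component lies in a ball of radius $\sigma$ (compare [GG]). Dilate the component about the centre of that ball by $1+\epsilon/\sigma$. Its points move by at most $\epsilon$, and the total radius grows by $\epsilon$. For small $\epsilon$ no overlap is created, which contradicts the maximality of $t$. ∎

**Proposition 2.2.** *Suppose a laminar moat packing satisfies $\sum_{S\ni x}y_S\le\delta$ for all $x\in P$. Then the closed $\delta$-neighbourhood of $P$ contains a packing of at most $|P|$ balls with total radius at least $\sum_Sy_S$.*

*Proof.* For $S$ in the support, let $\Omega_S$ be the union over $x\in S$ of the balls with centre $x$ and radius $\sum_{x\in S'\subseteq S}y_{S'}$. By the moat constraints, disjoint sets give regions with disjoint interiors.

We claim that $\Omega_S$ contains a packing of at most $|S|$ balls with total radius at least $\sum_{S'\subseteq S}y_{S'}$. If $S$ is minimal, one ball suffices. Otherwise, unite the packings of the maximal proper subsets of $S$ in the support and apply Lemma 2.1 with $y=y_S$. Finally, unite the packings of the maximal sets. ∎

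### 2.2. The magic function

We write radial functions on $\mathbb R^{24}$ in the variable $v=|x|^2$, and their Fourier transforms in the variable $u=|\xi|^2$. In [CKMRV] a Schwartz function $f$ is constructed with
$$f(0)=\hat f(0)=1,\qquad f(2)=1/156,\qquad f(4)=0,$$
$$f(v)=-\sin^2\frac{\pi v}2\,\Phi(v),\qquad \Phi(v)=\int_0^\infty A(t)e^{-\pi vt}dt\quad(v>4),$$
$$\hat f(u)=\sin^2\frac{\pi u}2\,\Psi(u),\qquad \Psi(u)=\int_0^\infty B(t)e^{-\pi ut}dt\quad(u>2).$$
Here $A,B\ge0$; our $A$ is the negative of theirs. For $\operatorname{Re}t>0$ they have expansions
$$A(t)=t^{10}\sum_{j\ge1}\alpha_je^{-j\pi/t},\qquad B(t)=t^{10}\sum_{j\ge1}(-1)^{j+1}\alpha_je^{-j\pi/t}.$$
Moreover $B=X+\ell+b$, where
$$X(t)=\frac{(t-t_0)e^{2\pi t}}{39},\quad t_0=\frac{10}{3\pi},\qquad \ell(t)=4t-\frac{205}{39\pi},\qquad b(t)=O(e^{-\pi t}).$$
Hence $\Psi$ continues meromorphically to $u>-1$. Throughout, set $\alpha_0=1/(16380\pi)$ and $c=0.36$.

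**Lemma 2.3.** *The following hold.*

1. *All $\alpha_j$ are positive.*
2. *$(\partial_t-2\pi)^2B\ge0$ on $(0,\infty)$.*
3. *$A(t)\le\alpha_0e^{4\pi t}$ for $t\ge1$, and $A(t)\le(1+t^2)\alpha_1t^{10}e^{-\pi/t}$ for $t\le1$.*
4. *$\Phi(4+s)\ge\alpha_0e^{-1.2\pi s}/(\pi s)$ for $s>0$.*
5. *$\Psi(-c)\ge3.39$.*

The proof is in Appendix A.

### 2.3. Operators on Gaussians

Let $U=-\Delta/4\pi^2$, whose symbol is $u$. For $\operatorname{Re}\tau>0$, the Gaussian $G_\tau(v)=\tau^{-12}e^{-\pi v/\tau}$ has Fourier transform $e^{-\pi\tau u}$, so $UG_\tau=-\partial_\tau G_\tau/\pi$. For real $j>0$ set
$$Y_j(v)=\int_0^\infty e^{-j\pi\tau}G_\tau(v)\,d\tau=2(j/v)^{11/2}K_{11}(2\pi\sqrt{jv}),$$
where $K_{11}$ is the modified Bessel function. Then $\Phi=\sum_j\alpha_jY_j$.

On $v>0$, a right inverse of $U-k$ is given by
$$R_kG_\tau=-\pi\int_0^\tau e^{-\pi k(\tau-\tau')}G_{\tau'}\,d\tau'.$$
The path is $1/\tau'=1/\tau+\rho$ with $\rho\ge0$. We extend $R_k$ linearly to superpositions of Gaussians.

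Fix parameters $\theta,\beta>0$ with
$$\theta^2\le0.0569,\qquad 4.3\,\theta^2\le\beta c\le4.62\,\theta^2.\tag{2.2}$$
Put $\vartheta=\theta^2/(1-\theta^2)$ and $k_\pm=2/(1\pm\theta)\in[1.61,2.63]$, and let
$$T(u)=\frac{(u-2)^2}{(u-k_+)(u-k_-)}=1+\frac{4\vartheta(u-1)}{(u-k_+)(u-k_-)}.$$
We also write $T$ for the operator obtained from the partial fraction expansion on replacing $(u-k)^{-1}$ by $R_k$. Finally, set
$$V=-R_{-c},\qquad \mathcal M=(1+\beta cV)T.$$

The function $VF$ solves $(U+c)VF=-F$ with zero data at infinity. Hence $VF(v)$ is an integral of $F$ over $[v,\infty)$ against a positive kernel. Direct integration gives, for $j\ge1$,
$$\mathcal MY_j=m_jY_j,\qquad m_j=\frac{1+\beta c/(j-c)}{1+4\vartheta(j+1)/(j+2)^2}\ge1,\tag{2.3}$$
where the inequality follows from $\beta c\ge4\vartheta$.

For $v\ge4$, write $p=\pi v$, $\varepsilon=0.76/(p-5.6)$ and
$$C_\omega=6.67\Big(\frac1{p-\omega}+\frac{5.11}{(p-\omega)^2}\Big)\Big(1+\frac{0.83}{p-5.1}\Big)+\frac{7.26}{p-5.1}.$$

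**Lemma 2.4.** *Let $v\ge4$.*

1. *For real $\tau>0$, we have $|(T-1)G_\tau|\le\varepsilon\tau^2G_\tau$. If $\tau\le0.9$, then $VG_\tau\le0.81\pi G_\tau/(p-10)$.*
2. *For $t>0$, we have $|(\mathcal M-1)e^{-\pi(t+i)v}|\le2\theta^2C_\omega e^{-\pi tv}/(1+t^2)$ with $\omega=9.3$. If $t\ge1$, the same holds with $\omega=5.1$.*
3. *If $|\tau|\le1/2$, then $|\mathcal MG_\tau|\le2|G_\tau|$.*

*Proof.* By partial fractions,
$$(T-1)G_\tau=-4\pi\vartheta\int_0^\tau\kappa(\tau-\tau')G_{\tau'}d\tau',$$
where $\kappa(z)$ is the average of $(1-\pi(k-1)z)e^{-\pi kz}$ over $k\in[k_+,k_-]$.

Put $\sigma=1/\tau$ and $\sigma'=\sigma+\rho$. The logarithmic derivative in $\rho$ of $|\sigma'|^{10}\exp(\pi k\operatorname{Re}(1/\sigma'))$ is
$$\frac{10\operatorname{Re}\sigma'}{|\sigma'|^2}+\pi k\,\frac{(\operatorname{Im}\sigma')^2-(\operatorname{Re}\sigma')^2}{|\sigma'|^4}.$$
If it is at most $\omega$ along the path, then
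$$|e^{-\pi k(\tau-\tau')}G_{\tau'}\,d\tau'|\le|\tau|^2|G_\tau|e^{-(p-\omega)\rho}d\rho.$$

For real $z\ge0$, we have $|\kappa(z)|\le e^{-4.5z}$, because $|1-x|\le e^{0.28x}$ for $x\ge0$. This gives (1), with $\omega=5.6$ for $T$ and $\omega=10$ for $V$.

If $\operatorname{Im}\sigma=1$, we may take $\omega=9.3$ for $k\in[k_+,k_-]$. We may take $\omega=5.1$ if $\operatorname{Re}\sigma\ge1$ or if $k=-c$. Also $|\tau-\tau'|\le\rho$. Integrating the three terms of
$$\mathcal M-1=(T-1)+\beta cV(T-1)+\beta cV$$
gives (2). For (3), the same argument applies with $\omega=7.1$. ∎

## 3. Proof of Theorem 1.1

### 3.1. A positive definite kernel

Each ball will receive a *type* $\eta\in[-0.126,0.36]$. For two types $\eta,\eta'$, put
$$a=e^\eta,\quad a'=e^{\eta'},\quad \bar a=\frac{a+a'}2,\quad \theta=\frac{|a-a'|}{a+a'}=\tanh\frac{|\eta-\eta'|}2,\quad Z=\cos(2.58(\eta-\eta')).$$
With $\chi(u)=\sin(\pi u/2)/(u-2)$ and $\Pi(u)=(u-2)^2\Psi(u)$, define a radial Schwartz function by
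$$\hat K_{\eta\eta'}(u)=\chi(au)\,\chi(a'u)\,\Pi(\bar au)\,\frac{\sqrt{aa'}\,u+cZ}{\bar au+c}.$$

**Lemma 3.1.** *For every $u\ge0$, the kernel $(\eta,\eta')\mapsto\hat K_{\eta\eta'}(u)$ is positive semidefinite. Moreover,*
$$K_{\eta\eta}(v)=a^{-12}f(v/a),\qquad \hat K_{\eta\eta'}(0)=(1-\theta^2)Z.$$

*Proof.* For $u>0$,
$$\Pi(u)=\pi^{-2}\int_0^\infty\big((\partial_t-2\pi)^2B\big)e^{-\pi ut}dt.$$
By Lemma 2.3(2), $\Pi(\bar au)$ is therefore a positive mixture of rank-one kernels. So is $1/(\bar au+c)$. The remaining factors are also positive semidefinite, and the Schur product theorem applies. The case $u=0$ follows by continuity. The two formulas follow by substitution, using $\Psi(u)\sim4/(\pi u)^2$ at $0$. ∎

### 3.2. The sign of the kernel

**Proposition 3.2.** *If $v\ge(4+9.4\theta^2)\bar a$, then $K_{\eta\eta'}(v)\le0$.*

*Proof.* The case $\theta=0$ is clear. Otherwise set $\beta=1-Z/\sqrt{1-\theta^2}$. As $|\eta-\eta'|$ increases from $0$ to $0.486$, the ratio $\beta/\theta^2$ decreases from $12.81\ldots$ to $11.95\ldots$. Thus (2.2) holds.

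Up to a positive factor, $K_{\eta\eta'}(\bar av)$ equals $\tilde K(v)$, where
$$\hat{\tilde K}=\Big(1-\frac{\beta c}{u+c}\Big)\hat K^0,\qquad \hat K^0=T(u)\Big(\sin^2\frac{\pi u}2-\sin^2\frac{\pi\theta u}2\Big)\Psi(u).$$

*Step 1: a formula for $v>4$.* For a holomorphic function $g$ that is real on the real axis, let
$$Dg(\tau)=\tfrac12\big(g(\tau)-\operatorname{Re}g(\tau+i\theta)\big)=\tfrac14\int_{-\theta}^\theta(\theta-|y|)g''(\tau+iy)\,dy.$$
For $u>2$, two integrations by parts give
$$\sin^2\frac{\pi\theta u}2\,\Psi(u)=\frac14\int_{-\theta}^\theta(\theta-|y|)\int_{iy}^{iy+\infty}B''(\tau-iy)e^{-\pi u\tau}d\tau\,dy.$$
Deform the inner path into the segment $[iy,\frac12]$ followed by $[\frac12,\infty)$. Define
$$S=\frac14\int_{-\theta}^\theta(\theta-|y|)\int_{iy}^{1/2}B''(\tau-iy)G_\tau\,d\tau\,dy,$$
$$H=S+\int_{1/2}^\infty Db\,G_\tau\,d\tau-\int_0^{1/2}DX\,G_\tau\,d\tau.$$

We have $(\partial_\tau-2\pi)^2DX=0$. Hence multiplying $\int_{1/2}^\infty DX\,e^{-\pi u\tau}d\tau$ by $(u-2)^2$ leaves only boundary terms at $1/2$. On $v>0$, applying $(U-2)^2$ to the last term of $H$ produces the inverse transforms of the same boundary terms. It follows that, on $v>0$, the function $(U-2)^2H$ is the inverse transform of $\sin^2(\pi\theta u/2)\Pi(u)$.

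Therefore $K^0-T(f-H)$ is annihilated by $(U-k_+)(U-k_-)$ on $v>4$. It decays faster than any power, and no nonzero solution of this Bessel equation does. So $K^0=T(f-H)$ there. The bounds in Step 2 then show that $K^0=O(e^{-5|x|})$.

The inverse transform of $(u+c)^{-1}$ is $\pi Y_c$. The function $\pi Y_c*K^0+VK^0$ tends to zero and is annihilated by $U+c$ on $v>4$, so it is a multiple of $Y_c$. Letting $v\to\infty$ identifies the multiple as $\pi\hat K^0(-c)$.

By Lemma 2.3(5), $\hat K^0(-c)\ge0.944\cdot0.2689\cdot3.39>0.86$. Consequently,
$$\tilde K\le\mathcal M(f-H)-11.6\,\theta^2Y_c\qquad(v>4).\tag{3.1}$$

*Step 2: the error terms.* Write
$$-H=\tfrac12\alpha_1\sin^2(\pi\theta/2)Y_1+\int_0^\infty h(\tau)G_\tau\,d\tau-S,$$
which defines $h$. Put $e_j(\tau)=e^{-j\pi(\tau-0.9)}$. Appendix A proves that
$$\begin{array}{lll}h\le61\theta^2e^{2\pi(\tau-0.9)},&\quad\tau^2|h|\le90\theta^2e^{2\pi(\tau-0.9)}&(\tau\le0.9),\\[2pt] h\le\theta^2(17e_5+3.2e^{-\pi\tau}),&\quad\tau^2|h|\le\theta^2(36e_3+90e^{-\pi\tau})&(\tau\ge0.9),\end{array}\tag{3.2}$$
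and that
$$|\mathcal MS|\le0.2\,\theta^2Y_1.\tag{3.3}$$

Split $f=-\Phi/2+f_*$, where $f_*=\frac12\operatorname{Re}\int_0^\infty A(t)e^{-\pi(t+i)v}dt$. We treat three contributions separately.

First,
$$m_1\cos^2(\pi\theta/2)\ge(1+6.718\theta^2)(1-0.943\theta^2)\cos^2(\pi\theta/2)\ge1+2.19\theta^2.$$
Together with (2.3) and $\alpha_1>35.65$, this gives
$$\mathcal M\big(-\Phi/2+\tfrac12\alpha_1\sin^2(\pi\theta/2)Y_1\big)\le-\Phi/2-39\theta^2Y_1.$$

Second, Lemmas 2.3(3) and 2.4(2) give
$$\mathcal Mf_*\le f_*+\theta^2(35.7\,C_{9.3}Y_1+C_{5.1}W),\qquad W(v)=\alpha_0\int_1^\infty\frac{e^{-\pi(v-4)t}}{1+t^2}dt.$$

Third, Lemma 2.4(1) gives $T\int hG_\tau\le\int(h+\varepsilon\tau^2|h|)G_\tau$. Set
$$g=G_{0.9},\qquad I_j=\int_{0.9}^{4/3}e_jG_\tau\,d\tau,\qquad N=\int_0^{0.9}e^{2\pi(\tau-0.9)}G_\tau\,d\tau.$$
For $\tau\ge4/3$ we have $e_5\le0.074e^{-\pi\tau}$ and $e_3\le1.12e^{-\pi\tau}$. So (3.2) yields
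$$\theta^{-2}\,T\!\int hG_\tau\le(61+90\varepsilon)N+17I_5+36\varepsilon I_3+(4.46+130.4\varepsilon)Y_1.$$
Since $V$ is positive and $\varepsilon$ decreases in $v$, we may apply $1+\beta cV$ to this bound with $\varepsilon$ held fixed. The definition of $V$ and the path estimate in Lemma 2.4 give
$$N\le\frac{0.81g}{p-4},\qquad VN\le\frac{0.81\pi N}{p-10},\qquad VI_j\le\frac1{j-c}\Big(I_j+\frac{0.81g}{p-10}\Big).$$

Combining the three contributions with (3.1) and (3.3), we obtain
$$\tilde K\le-\sin^2\frac{\pi v}2\,\Phi+\theta^2\big(\mathcal E-39Y_1-11.6Y_c\big),\tag{3.4}$$
where
$$\begin{aligned}\mathcal E={}&0.81\Big[\frac{61+90\varepsilon}{p-4}\Big(1+\frac{0.67}{p-10}\Big)+\frac{0.97+3.6\varepsilon}{p-10}\Big]g+18I_5+40\varepsilon I_3\\&+(6.5+184\varepsilon+35.7C_{9.3})Y_1+C_{5.1}W.\end{aligned}$$
The function $\mathcal E$ does not depend on $\theta$. It is log-convex on $[4,\infty)$, being built from log-convex functions by sums and products.

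*Step 3: three ranges of $v$.* The table gives upper bounds.

| $v$ | $g$ | $I_5$ | $I_3$ | $Y_1$ | $W$ | $\mathcal E$ |
|---|---|---|---|---|---|---|
| 4 | 3.06e-6 | 2.11e-7 | 3.5e-7 | 1.0e-7 | 1.53e-5 | 1.02e-4 |
| 4.75 | 2.24e-7 | 1.84e-8 | 3.4e-8 | 8.7e-9 | 2.8e-7 | 3.6e-6 |
| 5.7 | 8.10e-9 | 8.7e-10 | 1.8e-9 | 6.0e-10 | 7.4e-9 | 1.18e-7 |

At $v=5.7$, the Bessel formula also gives
$$Y_1\ge5.9\cdot10^{-10},\qquad \sum_{j\le3}\alpha_jY_j\ge3\cdot10^{-8},\qquad Y_c\ge9.3\cdot10^{-9}.$$
At the same point, $-Y_j'/Y_j\ge2.5$ for $j\ge1$, and $-Y_c'/Y_c\le2.3$. Write $s=v-4$.

Suppose $9.4\theta^2\le s\le0.75$. By Lemma 2.3(4),
$$\theta^{-2}\sin^2\frac{\pi v}2\,\Phi\ge\frac{9.4\alpha_0}\pi\,\frac{\sin^2(\pi s/2)}{s^2}\,e^{-1.2\pi s}.$$
The right side is log-concave. It exceeds $1.43\cdot10^{-4}$ at $s=0$ and $5.2\cdot10^{-6}$ at $s=0.75$. It therefore dominates $\mathcal E$ on the whole interval.

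Suppose $0.75\le s\le1.7$. Since $\theta^{-2}\ge17.5$ and each $Y_j$ is log-convex,
$$\theta^{-2}\sin^2\frac{\pi v}2\,\Phi+39Y_1\ge\Big(5.25\cdot10^{-7}\sin^2\frac{\pi s}2+2.3\cdot10^{-8}\Big)e^{2.5(1.7-s)}.$$
The right side is log-concave wherever $\cos\pi s\le0.9$, hence on this interval. Its values at the endpoints exceed $5\cdot10^{-6}$ and $1.31\cdot10^{-7}$. So it also dominates $\mathcal E$.

Suppose $v\ge5.7$. At $5.7$ we have $\mathcal E-39Y_1\le9.5\cdot10^{-8}<11.6Y_c$. The coefficients in $\mathcal E$ decrease with $v$, and that of $Y_1$ exceeds $39$ at $5.7$. The functions $g,I_3,I_5,W$ have logarithmic decay rate at least $3\pi/4>2.3$, while that of $Y_c$ is at most $2.3$. The ratio $Y_1/Y_c$ decreases as well. Hence $\mathcal E-39Y_1\le11.6Y_c$ for all $v\ge5.7$.

In each range, (3.4) gives $\tilde K\le0$. ∎

### 3.3. Conclusion of the proof

It suffices to prove that every periodic packing satisfies
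$$\sum_i(24r_i-23)\le|L|.\tag{3.5}$$
Indeed, after rescaling to $|L|=n$, this is the theorem.

Discard the balls with $r_i\le23/24$. Replace any ball of radius $r>2.4$ by $48$ balls of radius $r/(1+\sqrt2)$ inside it, centred at the vertices of a cross-polytope. Neither operation decreases the left side of (3.5). After finitely many steps, all radii lie in $(23/24,2.4]$.

If $r\le2$, put one point at the centre of the ball. Give it the largest type $\eta\in[-0.126,0.36]$ such that
$$e^\eta(1+2.5\eta^2)\le2r-1.\tag{3.6}$$
The left side is increasing and is less than $11/12$ at $-0.126$. Thus the type exists, and equality holds unless $\eta=0.36$.

If $r>2$, put $48$ points of type $0$ at the centre plus or minus the unit coordinate vectors. Regard each as the centre of a unit ball inside the original ball, so that (3.6) holds for it too.

Consider two points coming from different original balls, with associated radii $r,r'$. Their squared distance is at least
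$$(r+r')^2\ge2(2r-1)+2(2r'-1)\ge4\bar a+5(a\eta^2+a'\eta'^2)\ge(4+9.4\theta^2)\bar a.$$
In the last step we used
$$a\eta^2+a'\eta'^2\ge\frac{aa'(\eta-\eta')^2}{a+a'}\ge2\bar a(1-\theta^2)\theta^2.$$
So Proposition 3.2 applies to every such pair.

Give the points $x_i$ in one period weights $w_i\ge0$, and set $z_i=\hat K_{\eta_i0}(0)$. We argue as in [CE, LOV], using Poisson summation and Lemma 3.1. Since $\hat K_{00}(0)=1$,
$$\sum_{i,j}w_iw_j\sum_{\lambda\in L}K_{\eta_i\eta_j}(|x_i-x_j+\lambda|^2)\ge\frac1{|L|}\Big(\sum_iw_iz_i\Big)^2\ge2\sum_iw_iz_i-|L|.$$
Drop the nonpositive terms that come from different balls. Then $|L|$ is at least a sum of contributions, one for each ball.

For a ball with $48$ points of weight $w$, the contribution is $96w-48w^2(1+46/156)$. Its maximum exceeds $37$, which is more than $24r-23$.

For a ball with one point, the contribution is $2wz-w^2e^{-12\eta}$. Its maximum is
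$$\Gamma(\eta)=e^{12\eta}\operatorname{sech}^4(\eta/2)\cos^2(2.58\eta)\ge\exp(12\eta-8.5\eta^2).$$
If $\eta=0.36$, then $\Gamma(\eta)>25\ge24r-23$. Otherwise $24r-23=12e^\eta(1+2.5\eta^2)-11$, and there are three cases.

- On $[0,0.36]$, this is at most $1+12\eta+50\eta^2$.
- On $[-0.1,0]$, it is at most $1+12\eta+36\eta^2$.
- For $\eta<-0.1$, it is less than $0.13$.

In the first two cases, the bound $e^y\ge1+y+y^2/2+y^3/6$ shows that $\Gamma$ is at least as large. In the third, $\Gamma>0.19$. This proves (3.5). ∎

## 4. Proof of Theorem 1.2

A rescaled Leech lattice has $n$ points in the cube with mutual distances at least $2n^{-1/24}(1-O(n^{-1/24}))$. This gives all three lower bounds. By (2.1), it remains to bound $\mu(P)$ from above.

Take an optimal laminar moat packing. For $S$ in its support, put
$$t_S=\max_{x\in S}\sum_{x\in S'\subsetneq S}y_{S'},\qquad J_S=[t_S,t_S+y_S).$$
Nested sets have disjoint intervals $J_S$, and all these intervals lie in $[0,\sqrt{24}]$.

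The sets whose intervals contain a given $t$ are thus pairwise disjoint. Choose in each a point attaining $t_S$. By the moat constraints these points are $2t$-separated, so there are $O(t^{-24})$ of them.

Replace each $y_S$ by the length of $J_S\cap[0,\delta]$. The total width decreases by $O(\delta^{-23})$, and Proposition 2.2 now applies. It gives a packing of at most $n$ balls in a cube of side $1+2\delta$. Repeating this cube periodically and using Theorem 1.1, we obtain
$$\mu(P)\le(1+2\delta)n^{23/24}+O(\delta^{-23}).$$
The choice $\delta=n^{-23/576}$ completes the proof. ∎

## Appendix A. Estimates for the modular forms

### A.1. Coefficients

We use the forms $\varphi,\varphi_1,\varphi_2,\psi_I$ and the theta functions of [CKMRV]. With their normalization,
$$A=\frac{\psi_I(it)}{65520\pi}-\frac{\pi t^{10}\varphi(i/t)}{28304640},\qquad B=\frac{\psi_I(it)}{65520\pi}+\frac{\pi t^{10}\varphi(i/t)}{28304640},$$
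and $t^{10}\varphi(i/t)=t^2\varphi(it)-it\varphi_1(it)-\varphi_2(it)$.

Let $\Xi=E_4^3+1800\Delta$ and $\mathcal D=q\,d/dq$, where $\Delta$ now denotes the discriminant. Let $d=(\Theta_{00}^4+\Theta_{01}^4)/2$ and $y=\Theta_{10}^4/2$. The identities of Ramanujan and Jacobi give
$$-\varphi\Delta^2=\tfrac{288}{13}(\mathcal D^2\Xi-2520E_4\Delta),\qquad \varphi_1\Delta^2=\tfrac{288i}\pi\mathcal D\Xi,\qquad \varphi_2\Delta^2=\tfrac{864}{\pi^2}\Xi,$$
$$\psi_I\Delta^2=2d^7-14d^5y^2+70d^3y^4+70dy^6-(112d^2y^5+16y^7).$$

The series $d$, $y$ and $\Delta^{-2}$ have nonnegative coefficients. Write $\Xi$ as $E_{12}$ plus a multiple of $\Delta$ and apply Deligne's bound [D]. This shows that the coefficients of $\Xi$ are positive. It also shows that the $n$th coefficient of $\mathcal D^2\Xi-2520E_4\Delta$ is at least $94n^{13}-9900n^8>0$ for $n\ge3$; the earlier ones vanish. The $\alpha_j$ with $j$ even come from this series, and those with $j$ odd come from the last bracket above. This proves Lemma 2.3(1).

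We obtain
$$b=\sum_{j\ge1}p_j(t)e^{-j\pi t},\qquad A=\alpha_0e^{4\pi t}-(t/39-0.02269\ldots)e^{2\pi t}-4t+3.345\ldots+\sum_{j\ge1}\tilde p_j(t)e^{-j\pi t}.$$
For odd $j$, we have $p_j=\tilde p_j=-\alpha_j/2$, with $\alpha_1=35.659$, $\alpha_3=4462.5$ and $\alpha_5=248077$. For even $j$,
$$p_j=\delta_j-(\alpha_jt^2-\alpha_j't+\alpha_j''),\qquad \tilde p_j=\delta_j+(\alpha_jt^2-\alpha_j't+\alpha_j''),$$
with the following rounded values.

| $j$ | $\alpha_j$ | $\alpha_j'$ | $\alpha_j''$ | $\delta_j$ |
|---|---|---|---|---|
| 2 | 405.99 | 695.69 | 262.79 | 229.49 |
| 4 | 34915 | 45508 | 14109 | 17890 |
| 6 | 1522465 | 1725643 | 472689 | 766204 |

To bound the tails, evaluate the positive series above at $3i/4$ and subtract their initial terms. For $\delta_j$, treat $14d^5y^2$ separately. With the weight $e^{-3j\pi/4}$:

- the sum of $\alpha_j/2$ over odd $j\ge7$ is about $0.38$;
- the sums of $\alpha_j$, of $\alpha_j'$ and of $\alpha_j''+|\delta_j|$ over even $j\ge8$ are at most about $0.36$, $0.37$ and $0.32$.

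We use $0.42$ as a bound for each of these four sums whenever $j\ge7$ occurs below.

### A.2. The remaining parts of Lemma 2.3

*Part (2).* For $t\le1$, write $(\partial_t-2\pi)^2B=\sum_j(-1)^{j+1}Q_j$, where
$$Q_j=\alpha_jt^{10}e^{-j\pi/t}\big[(10/t+j\pi/t^2-2\pi)^2-10/t^2-2j\pi/t^3\big]>0.$$
The ratios $\rho_j=Q_{j+1}/Q_j$, for $j=1,2,3$, increase with $t$. They equal $0.815,\ 0.605,\ 0.376$ at $t=0.9$ and $1.239,\ 0.883,\ 0.541$ at $t=1$. On $[0.9,1]$ we have $\rho_2(1-\rho_3)\ge0.37$. The even terms with $j\ge6$ sum to at most $0.12Q_1$.

Thus the whole sum is at least
$$Q_1\big(0.88-\rho_1+\rho_1\rho_2(1-\rho_3)\big)>0.$$

For $t\ge1$, differentiate the expansion of $b$. The terms $j=3$ and $j\ge5$ contribute at least $-58e^{-3\pi(t-1)}$. Hence
$$(\partial_t-2\pi)^2B\ge157.9t-116.4-1584e^{-\pi t}-58e^{-3\pi(t-1)}+\sum_{j=2,4}(\partial_t-2\pi)^2(p_je^{-j\pi t}).$$
The right side is increasing and exceeds $15$ at $t=1$.

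*Parts (3) and (4).* For $t\ge1$, we have $|\sum\tilde p_je^{-j\pi t}|\le1.5$. Therefore
$$\alpha_0e^{4\pi t}-(t/39-0.0226)e^{2\pi t}-4t\le A(t)\le\alpha_0e^{4\pi t}.$$
On $[1.1,\infty)$, the lower bound divided by $\alpha_0e^{4\pi t}$ is the distribution function of a random variable with mean at most $1.2$. Jensen's inequality gives (4).

For $t\le1$, positivity of the $\alpha_j$ and $A(1)<2.832$ give
$$\frac{A(t)}{\alpha_1t^{10}e^{-\pi/t}}\le1+0.84e^{-\pi(1/t-1)}\le1+t^2.$$

*Part (5).* At $u=-c$, the continued Laplace transform of $X$ is positive, and that of $\ell$ exceeds $4.606$. On $[0,1]$, use $b\ge-\ell-X$; the integral of this against $e^{\pi ct}$ exceeds $-0.172$. On $[1,\infty)$, the terms $j=1,2,3$ contribute $-1.188$, $0.228$ and $-0.068$, and the others contribute at least $-0.01$. The total exceeds $3.39$.

### A.3. Proof of (3.2)

For $\tau\le0.9$,
$$h=DX-\mathbf 1_{\tau\ge1/2}DB-\tfrac12\alpha_1\sin^2(\pi\theta/2)e^{-\pi\tau}.$$
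Termwise comparison gives $|B''(\tau+iy)|\le A''(\tau+y^2/\tau)$. The function $A''$ is convex, and its logarithmic derivative is at least $6/t+\pi/t^2$. Also $A''(0.9)<151$ and $A''(0.96323)<382$. So, for $1/2\le\tau\le0.9$,
$$|DB|\le\frac{\theta^2}4\Big(\frac56A''(\tau)+\frac16A''\Big(\tau+\frac{\theta^2}\tau\Big)\Big)\le47.4\,\theta^2e^{2\pi(\tau-0.9)}.$$

Next,
$$DX=\frac{e^{2\pi\tau}}{39}\Big((\tau-t_0)\sin^2\pi\theta+\frac\theta2\sin2\pi\theta\Big).$$
Since $\sin^2\pi\theta\ge8.15\theta^2$, this gives
$$DX\le13.5\,\theta^2e^{2\pi(\tau-0.9)},\qquad |DX|\le\theta^2e^{2\pi\tau}\big(\pi+\pi^2(t_0-\tau)\big)/39.$$
The first line of (3.2) follows.

For $\tau\ge0.9$, we have $h=-\theta^2\sum_{j\ge2}d_j$, where
$$\theta^2d_j=\Big(p_j\sin^2\frac{j\pi\theta}2-\frac\theta2p_j'\sin j\pi\theta+\frac{\theta^2}4p_j''\cos j\pi\theta\Big)e^{-j\pi\tau}.$$
In particular,
$$|d_j|\le\big((j\pi/2)^2|p_j|+(j\pi/2)|p_j'|+|p_j''|/4\big)e^{-j\pi\tau}.$$
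Inserting the coefficients gives
$$|d_5|+|d_6|\le8.4e_5,\qquad \sum_{j\ge7}|d_j|\le6.5e_5,\qquad \tau^2\sum_{j\ge2}|d_j|\le36e_3+90e^{-\pi\tau}.$$

For the one-sided bound, use $\sin^2(3\pi\theta/2)\le\frac94\sin^2\pi\theta$, $\sin2\pi\theta\ge4.18\theta$ and $p_2'<0$. With $\varsigma=\theta^{-2}\sin^2\pi\theta\in[8.15,9.87]$, these yield
$$-(d_2+d_3)\le\big(\varsigma(5021e^{-\pi\tau}-p_2)+2.09p_2'+203\big)e^{-2\pi\tau}\le1.7e_5+2.8e^{-\pi\tau}.$$
Similarly, $p_4'<0$ and $\sin4\pi\theta\ge0$ give $-d_4\le0.3e^{-\pi\tau}$. This proves the second line of (3.2).

### A.4. Proof of (3.3)

Parametrize the segment by $\tau=iy+\rho(\frac12-iy)$ with $0<\rho\le1$. Its length is at most $0.555$, and
$$\rho/2\le|\tau|\le1/2,\qquad \operatorname{Re}(1/\tau)\ge\min(2,8.7\rho).$$
Since $A''(0.614)<1.04$,
$$|B''(\tau-iy)|\le A''(0.614\rho)\le1.04\rho^6e^{-5.11(1/\rho-1)}.$$

For $\rho\ge0.23$, it follows that $|B''G_\tau|\le4700e^{-2\pi v}$. For $\rho\le0.23$, use $\rho^{-6}e^{-3/\rho}\le0.16$ and the arithmetic–geometric mean inequality to get $|B''G_\tau|\le1.2\cdot10^5e^{-15\sqrt v}$.

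Both bounds decrease faster than $Y_1$ on $v\ge4$, and $Y_1(4)>9.9\cdot10^{-8}$. The integral of absolute values defining $S$ is therefore at most $0.1\theta^2Y_1$. Lemma 2.4(3) gives (3.3). ∎
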